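\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[sc]{mathpazo}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Independence of all Yoshikawa moves]{Independence of all Yoshikawa moves and\\ minimal generating sets for every surface-link}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every surface-link we determine which sets of types of Yoshikawa moves suffice to relate all of its marked graph diagrams. All ten types are needed, with one exception: if the surface-link group is cyclic, then either of the two fourth moves, but not both, can be left out. In particular, the Yoshikawa moves form a minimal generating set. We also show that every surface-link, the unknotted sphere included, has pairs of diagrams that require any prescribed number of eighth moves.
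\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Surface-links, that is, nonempty closed surfaces smoothly embedded in $\mathbb{R}^4$, can be drawn in the plane as marked graph diagrams. Two such diagrams present equivalent surface-links exactly when they are related by planar isotopy and Yoshikawa moves (\cite{Yos94}, \cite{Swe01}, \cite{KeaKur08}). These moves come in ten types,
$$\mathcal{Y}=\{\Omega_1,\ldots,\Omega_8,\Omega_4',\Omega_6'\}.$$

Joung, Kim and Lee (\cite{JKL13}, \cite{JKL15}) proved that none of $\Omega_1$, $\Omega_2$, $\Omega_3$, $\Omega_6$, $\Omega_6'$, $\Omega_7$ follows from the remaining moves. Jab{\l}onowski \cite{Jab18} did the same for $\Omega_8$, using a pair of diagrams of the non-orientable surface-link $\mathbb{S}^2\sqcup\mathbb{P}^2$. The cases of $\Omega_4$, $\Omega_4'$, $\Omega_5$, and with them the minimality of $\mathcal{Y}$, are recorded as open in \cite{Jab20}. For a particular list of oriented moves, the independence of the fifth move $\Gamma_5$ is proved in \cite{Jab25}, where the independence of the members other than $\Gamma_5$ and $\Gamma_8$ is attributed to \cite{JKL13}, \cite{JKL15}. This does not decide the unoriented problem, since an unoriented move has several oriented versions.

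An independence theorem says that a move is needed for some surface-link. We ask which moves are needed for a given one, as \"Ostlund \cite{Ost01} and Hagge \cite{Hag06} did for classical knots. Call $S\subset\mathcal{Y}$ a \emph{generating set for} $F$ if any two diagrams of $F$ are related by planar isotopy and moves from $S$. Write $Gr(F)=\pi_1(\mathbb{R}^4\setminus F)$. Our two main results are as follows.

\begin{theorem}\label{thm1}
Let $F$ be a surface-link. A proper subset $S$ of $\mathcal{Y}$ is a generating set for $F$ if and only if $Gr(F)$ is cyclic and $S$ is $\mathcal{Y}\setminus\{\Omega_4\}$ or $\mathcal{Y}\setminus\{\Omega_4'\}$. In all other cases $F$ has infinitely many diagrams no two of which are related by moves from $S$. In particular, $\mathcal{Y}$ is a minimal generating set of moves for surface-links.
\end{theorem}

\begin{theorem}\label{thm2}
Let $D$ be a diagram of a surface-link $F$. Suppose that $\Omega\in\{\Omega_5,\Omega_8\}$, or that $\Omega\in\{\Omega_4,\Omega_4'\}$ and $Gr(F)$ is not cyclic. Then $F$ has diagrams $D_0=D,D_1,D_2,\ldots$ such that the least number of moves of type $\Omega$ in a sequence of Yoshikawa moves from $D_m$ to $D_n$ is exactly $|m-n|$.
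\end{theorem}

A type of move includes its mirror versions, as listed in \cite{JKL15} and described in Sec.\;\ref{s2}. The independence statements therefore hold a fortiori if only one version of each move is allowed. The generating statement in Thm.\;\ref{thm1} is proved with all versions allowed.

Sec.\;\ref{s2} fixes the terminology. In Sec.\;\ref{s3}, \ref{s4} and \ref{s5} we construct invariants that detect the eighth, fifth and fourth moves, and we deduce Thm.\;\ref{thm2}. In Sec.\;\ref{s6} we eliminate a fourth move when the group is cyclic. Sec.\;\ref{s7} treats the remaining moves and completes the proof of Thm.\;\ref{thm1}.

\section{Preliminaries}\label{s2}

A \emph{marked graph} is a $4$-valent graph in $\mathbb{R}^3$, possibly with circle components, whose vertices are rigid and carry markers. The markers distinguish two smoothings $L_-(D)$ and $L_+(D)$ of a diagram $D$ of the graph. All our diagrams are \emph{admissible}, which means that both smoothings are trivial links. Capping off the saddle cobordism between them with trivial disks gives the surface-link presented by $D$.

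A marked vertex has four \emph{corners}. A corner is \emph{negative} if its two half-edges are joined to each other in $L_-(D)$, and \emph{positive} if they are joined in $L_+(D)$. The signs alternate around the vertex. The two small arcs of $L_-(D)$ at a vertex are its \emph{feet}.

A \emph{ribbon} at a vertex $v$ is a thin embedded strip in $\mathbb{R}^3$ which starts in a corner of $v$, has its long sides on the edges bounding this corner, and meets the graph nowhere else. Its sign is that of the corner. In diagrams we draw ribbons flat, pushing any twists beyond the free end. A strand crossing a ribbon passes entirely above or entirely below it.

The moves $\Omega_1,\Omega_2,\Omega_3$ are the Reidemeister moves. The other types are as follows; see \cite{JKL15} for pictures.
\begin{itemize}
\item In $\Omega_4$ a strand passes over a marked vertex, and in $\Omega_4'$ it passes under one.
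\item In $\Omega_5$ a crossing that forms a bigon with a marked vertex, in a corner of either sign, is carried to the opposite corner. One $\Omega_2$ and one $\Omega_5$ \emph{flip} a vertex, that is, rotate it by $\pi$ about an axis through two opposite corners.
\item The move $\Omega_6$ (resp.\ $\Omega_6'$) creates or deletes, on an arc, a marked vertex with a small loop whose corner is positive (resp.\ negative).
\item In $\Omega_7$ two marked vertices are joined by an edge without crossings, and the two corners on each side of this edge have equal signs. The other six half-edges are regrouped into two different consecutive triples, and the signs of the six sectors between them are kept. In the disk of the move $L_-(D)$ consists of three arcs $P,Q,R$. The vertices join $PQ$ and $QR$ before the move, and $PR$ and $QR$ after it.
\item In $\Omega_8$ two ribbons of opposite signs, at distinct vertices, cross each other, and nothing crosses either ribbon between its vertex and this place. The move switches the crossing of the ribbons, so it changes four classical crossings.
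\end{itemize}
This list shows the following.
\begin{itemize}
\item[$(*)$] A move other than $\Omega_1$ and $\Omega_3$ changes $L_-(D)$ only by $\Omega_2$ moves, by the birth or death of a circle without crossings, or by the transfer of a curl, with its sign, from one arc to another.
\end{itemize}

Joining the two feet of each vertex by a band turns $D$ into a \emph{link with bands} $(L_-(D),B)$. Conversely, a band can be shrunk to any of its points, and its two halves then become the negative ribbons of a marked vertex. Isotopy of marked graphs, or equivalently of links with bands, is generated by $\Omega_1,\ldots,\Omega_5,\Omega_4'$ (\cite{Kau89}). The moves $\Omega_6',\Omega_6,\Omega_7,\Omega_8$ correspond to the cup, cap, band-slide and band-pass moves.

If a marked graph $G$ presents $F$, then $Gr(F)$ is the quotient of $\pi_1(\mathbb{R}^3\setminus G)$ by the normal closure of the loops encircling the ribbons (\cite{Fox62}, \cite{Yos94}). We use Wirtinger generators, with the base point above the diagram. In $Gr(F)$ the four generators at a marked vertex agree up to inversion.

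Let $\Lambda(D)$ be the graph whose vertices are the components of $L_-(D)$ and which has, for each marked vertex, an edge joining the components containing its feet. The move $\Omega_6$ adds or deletes a loop, $\Omega_6'$ adds or deletes a pendant edge, and $\Omega_7$ slides one edge along another. The other moves do not change $\Lambda(D)$. The \emph{rank} $\rk$ of a finite graph is the number of edges in a spanning forest.

We will use two local operations. To \emph{double} a vertex along two opposite corners, pull these corners apart, forming two vertices joined by a bigon whose corners have the same sign as the chosen ones (cf.\ \cite{Yos94}). To \emph{insert a pair} on an arc, replace a piece of the arc by two vertices $v,v'$ joined by three parallel edges $e_1,e_2,e_3$, with positive corners between $e_1$ and $e_2$. Then $L_-$ runs through $e_1$ and acquires a new circle $e_2\cup e_3$. The graph $\Lambda$ acquires a new vertex, attached by two parallel edges.

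\begin{lemma}\label{lem:double}
Doubling a vertex and inserting a pair are compositions of moves $\Omega_6,\Omega_6',\Omega_7$.
\end{lemma}

\begin{proof}
Apply $\Omega_7$ along one side of the bigon of a doubled vertex. The other side becomes a small loop, and deleting it restores the original vertex. A pair is obtained by an $\Omega_6'$ move followed by doubling the new vertex along its positive corners.
\end{proof}

\section{Independence of the eighth move for every surface-link}\label{s3}

The invariant of \cite{Jab18} ranges over all orientations of $L_-(D)$, whether or not they are compatible with the bands. We use a variant of this idea: in an Alexander coloring of $L_-(D)$, each component receives its own parameter.

\begin{definition}
Let $(L,B)$ be the link with bands of $D$. A \emph{weight} is an orientation of $L$ together with a number $t(K)\in\mathbb{Q}\setminus\{0,1\}$ for each component $K$. A \emph{$t$-coloring} is a homomorphism from $\pi_1(\mathbb{R}^3\setminus L)$ to the affine group of $\mathbb{Q}$ such that
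\begin{enumerate}
\item every positive meridian of $K$ is sent to a homothety of ratio $t(K)$;
\item for every band, the meridians at its two ends, joined along the band, are sent to homotheties with the same center.
\end{enumerate}
\end{definition}

In a diagram, color each arc of $L$ by the center of its homothety. Passing under an arc of $K$ colored $b$ changes a color $a$ into $b+t(K)^{\pm1}(a-b)$. Condition (2) says that the color at one end of a band, transported along the band by this rule, is the color at the other end. This is one linear equation for each band. Thus the $t$-colorings form a finite-dimensional vector space $V_t(D)$. Its linear structure is given by the translation parts of the affine maps, so it does not depend on the projection. Put
$$\nu(D)=\max_t\dim V_t(D),$$
the maximum being over all weights.

\begin{proposition}\label{prop:nu}
The number $\nu$ changes by at most one under $\Omega_8$ and is preserved by the other nine types of moves.
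\end{proposition}

\begin{proof}
By definition $\nu$ is an isotopy invariant of $(L,B)$, which covers $\Omega_1,\ldots,\Omega_5,\Omega_4'$. The move $\Omega_6$ adds a band with both ends on one arc, and its equation is trivial. The move $\Omega_6'$ adds a circle whose color, for any weight, is determined by the new band. On both sides of $\Omega_7$ the two equations say that $P,Q,R$ have the same color.

For $\Omega_8$, retract the finger of $L$ that bounds the negative ribbon, lengthening the corresponding band. The two sides of the move now have the same link and differ in only one band. For each weight, the two spaces of colorings are therefore obtained from a common vector space by imposing one linear equation each. Their dimensions differ by at most one, and so do the maxima.
\end{proof}

\begin{proposition}\label{prop:nu2}
Every diagram $D$ can be changed into a diagram $D'$ with $\nu(D')=\nu(D)+1$ by Yoshikawa moves, exactly one of which has type $\Omega_8$.
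\end{proposition}

\begin{proof}
Work near a short arc $p$ of $L$. By two cup moves attach small circles $q$ and $z$ to $p$, with bands $b_q$ and $b_z$. Next to $b_q$ there is a positive ribbon with one side on $p$ and the other on $q$.

Push a finger out of $b_z$. Let it pass once through the disk bounded by $z$, going under one arc of $z$, and then over this ribbon. Everywhere else let it pass above what it meets. This is an isotopy. The outgoing and returning parts of the finger give two crossings with the ribbon. Switch the one nearer to $b_q$. If we shrink $b_z$ to a point next to this crossing, the switch is a single $\Omega_8$ move. Call the result $D'$.

A weight $t'$ for $D'$ consists of a weight $t$ for $D$ and weights of $q$ and $z$. A coloring of $D'$ restricts to a coloring of $D$. Conversely, take a coloring of $D$, and let $b$ be the color of $p$. The band $b_q$ forces $q$ to have color $b$. Let $a$ be the color of $z$. Starting at $z$, the band $b_z$ passes under $z$, then under $p$ and $q$, and again under $z$. The transported color changes as follows:
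$$a\longmapsto a\longmapsto b+\lambda(a-b)\longmapsto b+(1-s+s\lambda)(a-b),$$
where $\lambda=t'(p)^{\pm1}t'(q)^{\pm1}$ and $s=t'(z)^{\pm1}$. Hence the equation of $b_z$ is
$$(1-s+s\lambda)(a-b)=0.$$
It follows that $\dim V_{t'}(D')-\dim V_t(D)$ is $1$ if $s(1-\lambda)=1$ and is $0$ otherwise. For any $t$ we can choose $t'(q)$ so that $\lambda\neq1$. Then $1/(1-\lambda)\notin\{0,1\}$, and we can choose $t'(z)$ so that $s=1/(1-\lambda)$.
\end{proof}

\section{Independence of the fifth move}\label{s4}

Thicken $D$ in the plane, letting the two strips at each classical crossing pass each other without meeting. This gives an abstract oriented surface $N(D)$, determined by the abstract graph and the cyclic orders at the marked vertices. Let $g(D)$ be the sum of the genera of its components.

\begin{proposition}\label{prop:g}
The number $g$ changes by at most one under $\Omega_5$ and is preserved by the other nine types of moves. Every diagram $D$ can be changed into a diagram $D'$ with $g(D')=g(D)+1$ by Yoshikawa moves, exactly one of which has type $\Omega_5$.
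\end{proposition}

\begin{proof}
The moves $\Omega_1,\ldots,\Omega_4,\Omega_4',\Omega_8$ change neither the abstract graph nor the cyclic orders. The moves $\Omega_6,\Omega_6'$ make or fill a hole in $N(D)$. On both sides of $\Omega_7$ the relevant part of $N(D)$ is a disk with the same six strips attached in the same order. None of these moves changes $g$.

The move $\Omega_5$ reverses the cyclic order at one vertex. The boundary circles of the affected component of $N(D)$ are the cycles of a product of two permutations of the half-edges: the one given by the cyclic orders and the one exchanging the halves of each edge. Reversing a $4$-cycle multiplies it by two transpositions. So the number of boundary circles changes by at most two. The Euler characteristic is unchanged, and $g$ changes by at most one.

To construct $D'$, insert a pair and flip $v'$. Let $e_0$ and $e_0'$ be the outer edges at $v$ and $v'$. Up to simultaneous reversal, the cyclic orders are now $(e_0,e_1,e_2,e_3)$ and $(e_0',e_1,e_2,e_3)$. The boundary of $N(D')$ passes through the pair along $e_0e_1e_2e_3e_0'$ and along $e_0'e_1e_2e_3e_0$, and these two walks use both sides of every new edge. Thus $N(D')$ has as many components and boundary circles as $N(D)$, while its Euler characteristic is smaller by two. Hence $g(D')=g(D)+1$.
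\end{proof}

\section{Independence of the fourth moves}\label{s5}

Let $D$ present $F$. For a point $f$ of $L_-(D)$ away from the crossings, let $m_f\in Gr(F)$ be its Wirtinger generator, defined up to inversion. For an arc of $L_-(D)$ from $f$ to $f'$, its \emph{word} $w\in Gr(F)$ is the signed product of the generators under which it passes, so that $m_{f'}^{\pm1}=w^{-1}m_fw$.

\begin{definition}
Two points $f,f'$ on the same component of $L_-(D)$ are \emph{parallel} if the word of an arc from $f$ to $f'$ lies in $\langle m_f\rangle$.
\end{definition}

Since $L_-(D)$ is trivial, the word of a full circuit starting at $f$ is a power of $m_f$. So the choice of arc does not matter. Parallel points have $\langle m_f\rangle=\langle m_{f'}\rangle$, and it follows that parallelism is an equivalence relation.

\begin{definition}
Let $\widetilde\Lambda(D)$ be the graph whose vertices are the parallelism classes of feet and which has, for each marked vertex, an edge joining the classes of its two feet. Put
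$$\delta(D)=\rk\widetilde\Lambda(D)-\rk\Lambda(D).$$
\end{definition}

\begin{proposition}\label{prop:delta}
The number $\delta$ changes by at most one under $\Omega_4$ and is preserved by the other nine types of moves.
\end{proposition}

\begin{proof}
Each move induces an isomorphism of the Wirtinger groups that fixes the generators outside its disk. Inside the disk, the arcs of $L_-(D)$ change by Reidemeister moves. The word of each such arc is therefore preserved up to a power of its own meridian. Consequently, parallelism of points outside the interior of the disk is preserved.

This settles $\Omega_1,\Omega_2,\Omega_3$. It also settles $\Omega_4$: the graph $\Lambda$ is unchanged, and the two graphs $\widetilde\Lambda$ agree, up to isolated vertices, after deleting one edge from each.

On either side of each remaining move, every foot lying on an arc in the disk is parallel to both ends of that arc. Indeed, for $\Omega_4',\Omega_6,\Omega_6',\Omega_7$ the word from the foot to an end is empty. For $\Omega_5$ all generators in the disk agree up to inversion. For $\Omega_8$ the word is empty or represents a loop around a ribbon, which is trivial in $Gr(F)$. Thus the class of such a foot is determined by its arc, in the same way on both sides of the move.

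It follows that $\Omega_4',\Omega_5,\Omega_8$ change neither $\widetilde\Lambda$ nor $\Lambda$. The move $\Omega_6$ adds a loop to both graphs, possibly at a new vertex, and preserves both ranks. The move $\Omega_6'$ adds to both graphs an edge ending at a new vertex of valence one, and raises both ranks by one. The move $\Omega_7$ replaces edges $PQ,QR$ by $PR,QR$ in both graphs, and preserves both ranks.
\end{proof}

\begin{proposition}\label{prop:delta2}
If $Gr(F)$ is not cyclic, then every diagram $D$ of $F$ can be changed into a diagram $D'$ with $\delta(D')=\delta(D)+1$ by Yoshikawa moves, exactly one of which has type $\Omega_4$.
\end{proposition}

\begin{proof}
Some region of $D$ has boundary arcs with generators $x,y$ such that $y\notin\langle x\rangle$. Otherwise, passing from region to region, we would find that all Wirtinger generators generate the same cyclic subgroup.

Insert a pair $v,v'$ on the arc labelled $x$. Push a finger of the arc labelled $y$ across the region and over $v$, so that it crosses once over each of the four edges at $v$. This takes $\Omega_2$ moves and one $\Omega_4$ move. Call the result $D'$.

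Parallelism of the old feet is unchanged. The new circle $e_2\cup e_3$ carries exactly two feet. The one at $v'$ has generator $x$, and the word from it to the other is $y^{\pm1}$. So these feet are not parallel, and the two new edges of $\widetilde\Lambda$ end at different new vertices of valence one. Hence $\rk\widetilde\Lambda$ grows by two, whereas $\rk\Lambda$ grows by one.
\end{proof}

For example, this applies to the trivial link of two spheres. The next result needs no assumption on the group.

\begin{proposition}\label{prop:both}
Every surface-link has infinitely many diagrams no two of which are related by moves from $\mathcal{Y}\setminus\{\Omega_4,\Omega_4'\}$.
\end{proposition}

\begin{proof}
Color the regions of $D$ as a checkerboard, with the unbounded region white. Give each marked vertex the color of its positive corners. Let $\Lambda_b$ and $\Lambda_w$ be the spanning subgraphs of $\Lambda(D)$ formed by the black and by the white edges, and put
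$$\varepsilon(D)=\rk\Lambda_b+\rk\Lambda_w-\rk\Lambda(D).$$
The moves $\Omega_1,\Omega_2,\Omega_3,\Omega_5,\Omega_8$ preserve the colored graph. Adding a loop or a pendant edge of either color preserves $\varepsilon$. All vertices in an $\Omega_7$ move have the same color, so this move preserves all three ranks.

Now insert a pair and push a finger of any adjacent arc over $v$, as in the previous proof. The vertices $v$ and $v'$ then have different colors. Each of the three ranks grows by one, and so does $\varepsilon$. This can be repeated.
\end{proof}

\begin{proof}[Proof of Thm.\;\ref{thm2}]
For $\Omega=\Omega_8$, $\Omega_5$, $\Omega_4$, construct $D_{n+1}$ from $D_n$ by Prop.\;\ref{prop:nu2}, \ref{prop:g}, \ref{prop:delta2} respectively. Then $|m-n|$ moves of type $\Omega$ suffice to join $D_m$ to $D_n$. The values of $\nu$, $g$, $\delta$ respectively differ by $|m-n|$, so by Prop.\;\ref{prop:nu}, \ref{prop:g}, \ref{prop:delta} fewer do not.

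Changing all crossings replaces $F$ by its mirror image, which has an isomorphic group. It exchanges $\Omega_4$ with $\Omega_4'$ and preserves the other types. This gives the case of $\Omega_4'$.
\end{proof}

\section{Elimination of a fourth move for cyclic groups}\label{s6}

In this section $D\sim D'$ means that $D$ and $D'$ are related by moves from $\mathcal{Y}\setminus\{\Omega_4\}$. A marked vertex may thus travel over strands, but not under them. We first show that the eighth move can nevertheless be performed far from its two vertices.

\begin{lemma}\label{lem:long}
Let $\beta$ and $\gamma$ be disjoint ribbons of opposite signs at distinct vertices $v$ and $u$, and let $X$ be any crossing of $\beta$ with $\gamma$ in $D$. If $D'$ is obtained by switching $X$, then $D\sim D'$.
\end{lemma}

\begin{proof}
Only the parts of the ribbons up to $X$ matter. Slide the piece of $\beta$ at $X$ towards $u$, inside a thin neighborhood of $\gamma$ in space. This uses only $\Omega_2$ and $\Omega_3$, and works equally before and after the switch. So we may assume that nothing crosses $\gamma$ between $u$ and $X$.

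Let $\beta_0$ be the part of $\beta$ between $v$ and $X$. Let $c$ be the number of its self-crossings as a ribbon, and let $k$ be the number of strands crossing it. We use lexicographic induction on $(c,k)$, for all diagrams and all choices of ribbons at once. If $c=k=0$, the switch is $\Omega_8$.

\smallskip
\emph{Case 1: $c>0$.} Consider the last passage of $\beta_0$ through a self-crossing. The transverse piece is an earlier part of $\beta_0$. Push it as a finger along $\beta$ to just beyond $X$, above everything if it was above $\beta$, and below everything otherwise. By the choice of the self-crossing, $\beta_0$ now has $c-1$ self-crossings.

One side of the finger crosses $\gamma$ between $u$ and $X$. If it is above $\gamma$, switch this crossing. This is allowed by induction, since the part of $\beta$ leading to it has fewer than $c$ self-crossings. Move this side of the finger under $u$ by $\Omega_4'$. Now $X$ is again the first crossing on $\gamma$, and we switch it by induction. Then undo the preparatory steps, which are valid for either state of $X$.

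\smallskip
If $c=0$ and $k>0$, let $s$ be the last strand crossing $\beta_0$. It is not a part of $\beta_0$.

\smallskip
\emph{Case 2: $c=0$ and $s$ is below $\beta$.} Push $s$ along $\beta$, under $X$ and under $u$, by $\Omega_2,\Omega_3,\Omega_4'$. This lowers $k$. Switch $X$ and move $s$ back.

\smallskip
\emph{Case 3: $c=0$ and $s$ is above $\beta$.} Draw $\beta$ from west to east, and $s$ and $\gamma$ from south to north, so that $s$ is west of $\gamma$. By symmetry we may assume that $u$ is south of $\beta$ and that $\gamma$ is above $\beta$ at $X$. Proceed as follows.
\begin{enumerate}
\item On $s$, south of $\beta$, create a vertex $w$ with a loop on the east side. Choose between $\Omega_6$ and $\Omega_6'$ so that the corner of the loop has the sign of $\beta$. Stretch the loop northwards over $\beta$. Now $\beta$ passes under three strands $s,l_1,l_2$ issuing from $w$, in this order. The strands $s,l_1$ bound a ribbon at $w$ with the sign of $\gamma$, and $l_1,l_2$ bound one with the sign of $\beta$.
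\item Switch the crossing of $\beta$ with the ribbon bounded by $s,l_1$. This is allowed by induction, as only $k-1$ strands precede it on $\beta$.
\item Keeping $u$ fixed, push a finger of $\gamma$ westwards along $\beta$, above everything, until $X$ is just west of $s$. Its southern side crosses $l_2,l_1,s$ between $w$ and $\beta$. Let its northern side go around the tip of the loop and cross only $s$.
\item Move $u$ along $\gamma$ over these three strands by $\Omega_4'$. Switch $X$, which is now preceded by $k-1$ strands on $\beta$. Move $u$ back.
\item Switch the crossing of $\gamma$ with the ribbon bounded by $l_1,l_2$. It is the first crossing on both ribbons, so this is an $\Omega_8$ move.
\item The finger now lies above $s$ and below $\beta,l_1,l_2$, and $s$ lies below $\beta$. Hence the finger can be retracted by $\Omega_2$ and $\Omega_3$. Finally undo steps (2) and (1).
\end{enumerate}
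The result is the original diagram with $X$ switched.
\end{proof}

To keep track of what passes above the vertices, we attach a ray to each of them.

\begin{definition}
A \emph{system of tails} $\tau$ for a marked graph $G$ consists of disjoint smooth rays $\tau_v$, one for each vertex. The ray $\tau_v$ leaves $v$ perpendicularly to the vertex disk, on either side. It is otherwise disjoint from $G$, and it ends as a vertical half-line directed upwards.
\end{definition}

The graph of a diagram has a system of vertical tails. Conversely, given $(G,\tau)$, pull each vertex up along its tail, with its four edges following, until all tails are vertical. A generic projection then gives a diagram $D(G,\tau)$.

The pulling can be done continuously during an isotopy of $(G,\tau)$. In a generic isotopy with vertical tails, the vertex disks remain horizontal and no strand passes above a vertex. The diagram therefore changes only by $\Omega_1,\Omega_2,\Omega_3,\Omega_4'$. Hence the $\sim$-class of $D(G,\tau)$ depends only on the isotopy class of $(G,\tau)$.

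\begin{proposition}\label{prop:cyclic}
If $Gr(F)$ is cyclic, then $D\sim D'$ for any two diagrams $D,D'$ of $F$.
\end{proposition}

\begin{proof}
The two sides of an $\Omega_4$ move are diagrams of isotopic marked graphs, so they come from two systems of tails on one graph. It therefore suffices to show that, for any $G$ presenting $F$, the $\sim$-class of $D(G,\tau)$ is independent of $\tau$. We check that four operations on a tail preserve this class.

\smallskip
(a) \emph{Passing $\tau_v$ through $\tau_u$, or through a ribbon at $u$, where $u\neq v$.} When a vertex is pulled along its tail, its four edges follow as the sides of two ribbons at opposite corners. We are free to choose the common sign of these ribbons. Choose the sign at $v$ opposite to the one at $u$. The operation then consists of four, respectively two, switches as in Lem.\;\ref{lem:long}.

\smallskip
(b) \emph{Passing $\tau_v$ through itself.} We use the light bulb trick. Take a large sphere $\Sigma$ that encloses $G$ and meets each tail once. Of the two pieces of $\tau_v$ that are to cross, take the one that comes first from $v$, and push it as a finger from the other piece along the rest of $\tau_v$ up to $\Sigma$. The crossing change now moves a short arc on $\Sigma$ across the point where the tail leaves $\Sigma$. The same result is obtained by moving this arc around the other side of $\Sigma$. In doing so it crosses only the other tails, and (a) applies.

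\smallskip
Let $S_v$ be a small sphere about $v$, with the four points of $G\cap S_v$ on its equator. By (a), (b) and general position, the $\sim$-class depends only on the homotopy classes of the tails, regarded as paths in $\mathbb{R}^3\setminus G$ from a pole of $S_v$ to a half-space above $G$. By (a), we may moreover multiply $\tau_v$ by any conjugate of a loop around a ribbon at another vertex.

\smallskip
(c) \emph{Multiplying $\tau_v$ by a conjugate of a loop $r$ around a ribbon at $v$.} Let $G^*$ be obtained by doubling $v$ along the corner of this ribbon and the opposite corner. Let $\tau^*$ be obtained by replacing $\tau_v$ with two parallel copies. By Lem.\;\ref{lem:double}, applied after pulling, $D(G,\tau)\sim D(G^*,\tau^*)$ for every $\tau$. Our operation multiplies both copies by conjugates of $r$. In $\mathbb{R}^3\setminus G^*$ the loop $r$ is freely homotopic to the loop around the bigon, and the bigon provides a ribbon at each of the two new vertices. So each copy can be changed by using the ribbon at the other vertex.

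\smallskip
(d) \emph{Extending $\tau_v$ along $S_v$ to the opposite pole, through any one of the four corners.} Pull $v$ up so that its tail is vertical. Flipping $v$ while keeping the tail vertical has exactly this effect on the isotopy class of $(G,\tau)$. The two axes and the two directions of rotation give the four corners. A flip uses only $\Omega_2$ and $\Omega_5$.

\smallskip
By (a) and (c), a tail may be multiplied by any element of the kernel of $\pi_1(\mathbb{R}^3\setminus G)\to Gr(F)$. By (d), we may change its pole, and by going out through one corner and back through an adjacent one we may multiply it by a meridian. Since $Gr(F)$ is cyclic, it equals $H_1(\mathbb{R}^4\setminus F)$. By Alexander duality $F$ is then connected, and $Gr(F)$ is generated by any meridian. Thus our operations relate any two systems of tails.
\end{proof}

\section{Minimal generating sets}\label{s7}

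It remains to treat, for a fixed surface-link, the six types whose independence was established in \cite{JKL13}, \cite{JKL15}. We use two results on classical diagrams.

First, Hagge \cite[Thm.\;1 and Fig.\;2]{Hag06} gives a diagram $U$ of the unknot that has crossings, has no monogon or bigon, and admits no $\Omega_3$ move. Our argument for $\Omega_2$ extends his to marked graphs. Second, Khovanov \cite[Thm.\;2.2]{Kho97} shows that, within its class under flat $\Omega_1$ and $\Omega_2$ moves, a closed curve on the sphere can be brought to the least number of double points by only removing monogons and bigons.

\begin{proposition}\label{prop:rest}
Let $\Omega\in\{\Omega_1,\Omega_2,\Omega_3,\Omega_6,\Omega_6',\Omega_7\}$. Every surface-link $F$ has infinitely many diagrams no two of which are related by moves from $\mathcal{Y}\setminus\{\Omega\}$.
\end{proposition}

\begin{proof}
In each case we give a number that is preserved by the other nine types and is unbounded on the diagrams of $F$.

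For $\Omega_1$, take the sum of the signs of the self-crossings of the components of $L_-(D)$, and use $(*)$. For $\Omega_6$ and $\Omega_6'$, take the number of components of $L_+(D)$ and of $L_-(D)$ respectively. For $\Omega_7$, take the number of edges of $\Lambda(D)$ that are neither loops nor bridges. Inserting a pair raises it by two.

For $\Omega_2$ and $\Omega_3$ we regard diagrams as lying on the sphere. For $n\geq2$, let $U_n$ be a connected sum of $n$ copies of $U$, formed along edges of their outer regions. Every region of $U_n$ has at least three corners, and none admits an $\Omega_3$ move. A \emph{decoration} of $U_n$ is a diagram obtained by inserting arbitrary marked tangles with two ends into disjoint disks, one on each edge. For a diagram $D$ of $F$, the sum $D\#U_n$ is a decoration of $U_n$ that presents $F$.

In a decoration, a region with a corner at a crossing of $U_n$ has all the corners of the corresponding region of $U_n$. Hence it is not a monogon, a bigon, a triangle with a marked vertex, or a triangle admitting $\Omega_3$. It follows that no crossing of $U_n$ can take part in a move other than $\Omega_2$. For $\Omega_8$, note that three of its four crossings lie on triangles with a marked vertex. The fourth lies on a quadrilateral with those three, so it cannot belong to $U_n$ either.

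Crossings or vertices in different disks are never joined by an edge. Therefore every move other than $\Omega_2$ takes place, up to isotopy, inside one disk and produces another decoration. So the least number of crossings of a diagram obtainable from $D\#U_n$ without $\Omega_2$ is at least $n$. This settles $\Omega_2$.

For $\Omega_3$, regard a component $K$ of $L_-(D)$ as a curve on the sphere, and let $c(K)$ be the least number of double points in its class under flat $\Omega_1$ and $\Omega_2$ moves. By $(*)$, the number $\max_Kc(K)$ is preserved by all moves other than $\Omega_3$. One component of $L_-(D\#U_n)$ is a decoration of $U_n$. As above, successive removals of monogons and bigons from it never affect a crossing of $U_n$. By Khovanov's theorem this component has $c(K)\geq n$.
\end{proof}

\begin{proof}[Proof of Thm.\;\ref{thm1}]
If $S$ omits a type other than $\Omega_4$ and $\Omega_4'$, then $F$ has infinitely many pairwise unrelated diagrams by Thm.\;\ref{thm2} or Prop.\;\ref{prop:rest}. If $S$ omits both $\Omega_4$ and $\Omega_4'$, the same holds by Prop.\;\ref{prop:both}.

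There remain the sets $\mathcal{Y}\setminus\{\Omega_4\}$ and $\mathcal{Y}\setminus\{\Omega_4'\}$. If $Gr(F)$ is not cyclic, Thm.\;\ref{thm2} again gives infinitely many unrelated diagrams. If $Gr(F)$ is cyclic, the first set is generating by Prop.\;\ref{prop:cyclic}, and the second by the same proposition applied to the mirror image of $F$.

For the trivial link of two spheres no proper subset is generating, so $\mathcal{Y}$ is minimal.
\end{proof}

We finish with two consequences. The first strengthens the minimality theorem for band moves in \cite{Jab18}.

\begin{corollary}
For every surface-link, each of the cup, cap, band-slide and band-pass moves is needed to relate its links with bands.
\end{corollary}

\begin{proof}
A sequence of isotopies and band moves that omits one of these gives a sequence of Yoshikawa moves that omits $\Omega_6'$, $\Omega_6$, $\Omega_7$ or $\Omega_8$ respectively. Apply Thm.\;\ref{thm1}.
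\end{proof}

\begin{corollary}
For every oriented surface-link and every $n$, there are two oriented diagrams of it such that any sequence of oriented Yoshikawa moves between them contains at least $n$ eighth moves. In particular, $\Gamma_8$ is independent of the oriented moves of the other types.
\end{corollary}

\begin{proof}
Apply Thm.\;\ref{thm2} with $\Omega=\Omega_8$ to an oriented diagram $D_0$, and carry the orientation along the moves to $D_n$. Forgetting orientations turns any oriented sequence from $D_0$ to $D_n$ into an unoriented one with the same number of eighth moves.
\end{proof}

\begin{thebibliography}{KeaKur08}

\bibitem[Fox62]{Fox62} R.H. Fox, A quick trip through knot theory, in \emph{Topology of 3-manifolds and related topics} (Prentice-Hall, 1962), 120--167.
\bibitem[Hag06]{Hag06} T.J. Hagge, Every Reidemeister move is needed for each knot type, \emph{Proc. Amer. Math. Soc.} {\bf 134} (2006), 295--301; arXiv:math/0404145.
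\bibitem[Jab18]{Jab18} M. Jab{\l}onowski, Independence of Yoshikawa eighth move and a minimal generating set of band moves, arXiv:1808.07652.
\bibitem[Jab20]{Jab20} M. Jab{\l}onowski, Minimal generating set of planar moves for surfaces embedded in the four-space, arXiv:2005.10677.
\bibitem[Jab25]{Jab25} M. Jab{\l}onowski, On biquandle-based invariant of immersed surface-links, Yoshikawa oriented fifth move, and ribbon 2-knots, arXiv:2505.14724.
\bibitem[JKL13]{JKL13} Y. Joung, J. Kim and S.Y. Lee, Ideal coset invariants for surface-links in $\mathbb{R}^4$, \emph{J. Knot Theory Ramifications} {\bf 22} (2013), 1350052.
\bibitem[JKL15]{JKL15} J. Kim, Y. Joung and S.Y. Lee, On generating sets of Yoshikawa moves for marked graph diagrams of surface-links, \emph{J. Knot Theory Ramifications} {\bf 24} (2015), 1550018.
\bibitem[Kau89]{Kau89} L.H. Kauffman, Invariants of graphs in three-space, \emph{Trans. Amer. Math. Soc.} {\bf 311} (1989), 697--710.
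\bibitem[KeaKur08]{KeaKur08} C. Kearton and V. Kurlin, All 2-dimensional links in 4-space live inside a universal 3-dimensional polyhedron, \emph{Algebr. Geom. Topol.} {\bf 8} (2008), 1223--1247.
\bibitem[Kho97]{Kho97} M. Khovanov, Doodle groups, \emph{Trans. Amer. Math. Soc.} {\bf 349} (1997), 2297--2315.
\bibitem[\"Ost01]{Ost01} O.-P. \"Ostlund, Invariants of knot diagrams and relations among Reidemeister moves, \emph{J. Knot Theory Ramifications} {\bf 10} (2001), 1215--1227.
\bibitem[Swe01]{Swe01} F.J. Swenton, On a calculus for 2-knots and surfaces in 4-space, \emph{J. Knot Theory Ramifications} {\bf 10} (2001), 1133--1141.
\bibitem[Yos94]{Yos94} K. Yoshikawa, An enumeration of surfaces in four-space, \emph{Osaka J. Math.} {\bf 31} (1994), 497--522.

\end{thebibliography}
\end{document}
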